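# The Reach of Persuasive Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

Persuasive privacy (Bon et al., 2026) limits the probability that a Bayesian adversary improves a proper score by more than a set amount. It is known to include probabilistic differential privacy. We prove the converse: at any positive failure probability, probabilistic differential privacy is the only neighbour-based definition that the framework can express, whatever priors and regular proper scores are used. We also determine when a guarantee satisfies the post-processing inequality. On a finite data universe, the closed classes that do so are exactly those defined by linear inequalities, such as pure differential privacy and pufferfish privacy. Approximate, Gaussian, Rényi and zero-concentrated differential privacy are not persuasive privacy guarantees, nor conjunctions of them. In contrast, the expectation form of the framework expresses every closed neighbour-based definition that satisfies the post-processing and convexity axioms.

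## 1. Introduction

A privacy guarantee is easier to judge when it is stated in terms of harm. Bon et al. (2026) derive such guarantees from a game in which Sender publishes the output of a mechanism and a Bayesian Receiver acts on it. A mechanism satisfies *persuasive privacy* (PP) if Receiver's score is unlikely to improve by much. Their main link to differential privacy (DP; Dwork et al., 2006) is their Proposition 6: the logarithmic score with two-point priors gives probabilistic DP (PDP). They deduce that some PP guarantees fail the post-processing inequality. They leave open whether Gaussian DP, $f$-DP and zero-concentrated DP have persuasive formulations, and suggest that pufferfish privacy may need a change to the framework.

Since the scores and priors can be chosen freely, one might expect many variants of DP to be within reach. We show that exactly one is. If a definition constrains the output distributions at neighbouring datasets and is a PP guarantee with positive failure probability, then it is PDP (Theorem 1). The same holds at failure probability zero under post-processing, and an example shows that this condition cannot be dropped.

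We then remove the neighbour structure. A conjunction of PP guarantees that satisfies post-processing is, up to closure, determined by which likelihoods may occur at all (Theorem 2). For finite data universes this leads to a classification (Theorem 3), which includes pufferfish privacy with no change to the framework.

Finally, we consider the variant of Bon et al. in which Sender bounds an expectation. A closed neighbour-based definition satisfying post-processing has this form if and only if it is convex (Theorem 4). The question about Gaussian DP, $f$-DP and zero-concentrated DP therefore has a negative answer for tail probabilities and a positive answer for expectations. For the latter we give explicit scores.

### 1.1 Related Work

PDP was introduced by Machanavajjhala et al. (2008), and its failure under post-processing is due to Kifer and Lin (2012) and Meiser (2018). One repair is to impose the tail bound on every post-processed version of the mechanism. Kifer et al. (2022) do this for DP and relate the result to $f$-DP (Dong et al., 2022), while Saeidian et al. (2026) do it for pointwise maximal leakage. These works treat particular measures of privacy loss. Our results cover all scores and priors at once, and show that no new choice of them provides a repair.

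The post-processing and convexity axioms are those of Kifer and Lin (2012). Lin and Kifer (2012) introduced the row cone of a privacy definition, proved that it is convex, and gave its linear inequalities a Bayesian reading. In general the row cone discards information about a definition. Theorem 2 shows that for PP it discards essentially none. Su (2024) shows that suitably axiomatised variants of DP depend only on trade-off functions, and Blanc et al. (2026) derive DP from axioms that include composition. Neither considers which definitions can be written in terms of scores.

Bon et al. (2026, Appendix C) express any single $f$-divergence bound in expectation form. Theorem 4 extends this to all closed, convex, neighbour-based definitions satisfying post-processing. Its proof uses a separation argument in the manner of Blackwell (1953), and the construction of binary scoring rules of Savage (1971) and Schervish (1989).

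### 1.2 Notation

The data universe $\mathsf X$ is a measurable space with measurable singletons and at least two points. A mechanism $M$ is a Markov kernel from $\mathsf X$ to an output space. We write $\mathbb P_x$ and $\mathbb E_x$ for probability and expectation under $T\sim M(x,\cdot)$, and $m(x,\cdot)$ for the density of $M(x,\cdot)$. The *likelihood* of an output $t$ is the function $m(\cdot,t)$ on $\mathsf X$. A mechanism is *finite* if it has finitely many outputs, in which case densities are probabilities. The constant function one is $\mathbf 1$, and $\delta_x$ is a point mass.

Distributions $P,P',P''$ on an output space have densities $p,p',p''$, and ratios of densities take values in $[0,\infty]$. A *class* is the set of mechanisms satisfying a privacy definition. The *announced mixture* $\lambda M\oplus(1-\lambda)M'$ runs $M$ with probability $\lambda$, runs $M'$ otherwise, and reveals which was run.

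A score $S(P,x)$ is an extended real function of a belief and a dataset, with lower values better for Receiver. Put $S(P',P)=\mathbb E_{X\sim P}[S(P',X)]$. The score is *proper* if $S(P,P)\le S(P',P)$, and *regular* if $S(P,P)$ is always finite (see Gneiting and Raftery, 2007).

## 2. Persuasive Privacy

### 2.1 Preliminaries

Let $\mathcal S$ be a set of scores and $\mathcal Q_x$ a set of priors for each $x\in\mathsf X$. Receiver updates a prior $Q$ to a posterior $Q_T$. The relative privacy score is $\Delta_S(Q,T,x)=S(Q,x)-S(Q_T,x)$, taken to be zero when both terms are the same infinity.

**Definition 1** (Bon et al., 2026). Let $\kappa\ge0$ and $0\le\delta<1$. A mechanism is $(\mathcal S,\mathcal Q_x,\kappa,\delta)$-PP if
$$\mathbb P_x[\Delta_S(Q,T,x)>\kappa]\le\delta\qquad\text{for all }S\in\mathcal S,\ x\in\mathsf X,\ Q\in\mathcal Q_x .$$
It is $(\mathcal S,\mathcal Q_x,g,\kappa)$-PPE (persuasively private in expectation) if instead $\mathbb E_x[g\{\Delta_S(Q,T,x)\}]\le\kappa$ for all such $S,x,Q$.

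For a bounded measurable $v\ge0$ on $\mathsf X$, let $Q^v(\mathrm dz)\propto v(z)Q(\mathrm dz)$. Put $Q^v=Q$ if $\int v\,\mathrm dQ=0$.

**Assumption 1.** Receiver uses Bayes' formula, $Q_T=Q^{m(\cdot,T)}$, whenever the mechanism is finite, the mechanism has finitely many distinct output distributions, or the prior has finite support. Scores are defined at all beliefs $Q^v$ and are Borel measurable along finite-dimensional families of $v$.

Our proofs evaluate no other posteriors. Each triple $(S,x,Q)$ determines a set of *unsafe* likelihoods
$$A=\{v: S(Q^v,x)<S(Q,x)-\kappa\},$$
and contributes to the guarantee the *constraint*
$$\mathbb P_x[m(\cdot,T)\in A]\le\delta. \tag{1}$$
The set $A$ is invariant under positive scaling and contains no constant function. Propriety enters only through the following consequence.

**Definition 2.** A score is *monotone* if $S((1-s)P+s\delta_x,x)\le S(P,x)$ for $0<s\le1$, whenever both beliefs are in its domain.

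**Proposition 1.** *Regular proper scores are monotone. If $S$ is monotone and $v\in A$, then:*

1. *increasing $v(x)$ keeps $v$ in $A$;*
2. *if $Q(\{x\})=0$, any change to $v(x)$ keeps $v$ in $A$;*
3. *if $Q(\{x\})>0$, then $1_{\{x\}}\in A$.*

The discrete logarithmic score and the cell-suppression scores of Bon et al. are also monotone, by inspection. Proofs are collected in Appendix A.

### 2.2 A Normal Form

Suppose $\mathsf X$ is finite. Call a guarantee *semicontinuous* if its scores are monotone, each $Q\in\mathcal Q_x$ has $Q(\{x\})>0$, and each corresponding map $v\mapsto S(Q^v,x)$ is upper semicontinuous on $\{v(x)>0\}$.

**Proposition 2.** *Let $\mathsf X$ be finite. Consider conditions of the form*
$$\mathbb P_x\big[m(x,T)>h\big((m(z,T))_{z\ne x}\big)\big]\le\delta, \tag{2}$$
*where $h$ is finite, non-negative, positively homogeneous of degree one and upper semicontinuous, with $h(\mathbf 1)\ge1$. Every semicontinuous PP guarantee is a conjunction of such conditions. Conversely, each such condition is a semicontinuous PP guarantee with regular proper scores.*

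PDP arises when $h$ is $e^\varepsilon$ times one coordinate. In general $h$ need not be convex, or even monotone, so PP is a large family. The next section shows how little of it is neighbour-based.

## 3. Differential Privacy

Fix a symmetric relation $\sim$ between distinct datasets, with at least one related pair.

**Definition 3.** A class $\mathfrak C$ is *neighbour-based* if there is a collection $\mathfrak B$ of pairs of distributions such that $M\in\mathfrak C$ exactly when $(M(x,\cdot),M(x',\cdot))\in\mathfrak B$ for all $x\sim x'$.

We assume nothing about $\mathfrak B$. Pure, approximate, probabilistic, Rényi (Mironov, 2017), zero-concentrated (Bun and Steinke, 2016) and $f$-DP are all neighbour-based.

**Definition 4.** A *tail* is a set $J\subset(1,\infty]$, possibly empty, such that $r\in J$ implies $[r,\infty]\subset J$. A mechanism is $(J,\delta)$-PDP if
$$\mathbb P_x[m(x,T)/m(x',T)\in J]\le\delta\qquad\text{for all }x\sim x'.$$

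The tail $(e^\varepsilon,\infty]$ gives $(\varepsilon,\delta)$-PDP as defined by Bon et al. The only other tails are $[e^\varepsilon,\infty]$ with $0<\varepsilon\le\infty$, which changes the treatment of the endpoint, and the empty set.

A class *satisfies post-processing* if it contains $MK$ whenever it contains $M$ and $K$ is a Markov kernel independent of the data. This is the sender post-processing property of Bon et al.

**Theorem 1.** *Let $\mathfrak C$ be a neighbour-based class and $0<\delta<1$. Then $\mathfrak C$ is the class of a PP guarantee with monotone scores and failure probability $\delta$ if and only if it is the $(J,\delta)$-PDP class for some tail $J$. The same equivalence holds for $\delta=0$ if $\mathfrak C$ satisfies post-processing.*

The universe and the priors are unrestricted. In particular, priors may be spread over many datasets and need not give mass to the true one. The proof compares mechanisms with two output distributions, which determine $\mathfrak B$, against mechanisms with three, on which monotonicity forces further conditions.

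For the "if" direction, and again in Section 5, we use the following scores. Let $a:[0,\infty]\to\mathbb R$ be bounded and non-decreasing, and put
$$b(u)=u\,a(u)-\int_0^u a(s)\,\mathrm ds\quad(u<\infty),\qquad b(\infty)=\infty .$$
For neighbours $y\sim y'$ and a belief $P$, let $o=P(\{y\})/P(\{y'\})$, with $0/0=1$. Define
$$S^a_{y,y'}(P,x)=\begin{cases}-a(o)&x=y,\\ b(o)&x=y',\\ 0&\text{otherwise,}\end{cases}\qquad\quad \mathcal U_x=\{\delta_x\}\cup\{\tfrac12(\delta_x+\delta_{x'}):x'\sim x\}.$$

**Proposition 3.** *The score $S^a_{y,y'}$ is regular and proper on all distributions. For $Q\in\mathcal U_x$, its relative privacy score is $\mathbb P_x$-almost surely zero unless $Q=\frac12(\delta_y+\delta_{y'})$. In that case, with $\Lambda=m(y,T)/m(y',T)$, it equals*
$$a(\Lambda)-a(1)\ \text{ at }x=y,\qquad b(1)-b(\Lambda)\ \text{ at }x=y'.$$
*The second quantity is non-positive if $a$ vanishes on $[0,1]$.*

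The extra hypothesis in Theorem 1 at $\delta=0$ is needed.

**Example 1.** Let $\mathsf X=\{1,2,3\}$ with all pairs neighbours, and let $G=\{\frac12,1,2\}$. Requiring all likelihood ratios to lie in $G$ almost surely is neighbour-based. It is not PDP, since it permits the ratio $2$ and forbids $3/2$.

It is nevertheless a PP guarantee with $\kappa=\log2$ and $\delta=0$. Use the logarithmic score together with a score $S$ defined as follows: $S(P,x)=1$ if $P(\{x\})=0$ and the other two probabilities have ratio in $G$, and $S(P,x)=0$ otherwise. This score is proper because $S\ge0=S(P,P)$. Let $\mathcal Q_x$ consist of the two-point priors charging $x$ and the uniform prior on $\mathsf X\setminus\{x\}$.

The logarithmic score imposes $(\log 2)$-DP (Bon et al., 2026, Section 4), so the three output distributions have the same null sets. The score $S$ then imposes that the ratios lie in $G$.

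## 4. Post-Processing

### 4.1 General Data Universes

**Definition 5.** The *row cone* of a class $\mathfrak C$ (Lin and Kifer, 2012) is
$$C=\{c\,M(\cdot,E):c\ge0,\ M\in\mathfrak C,\ E\text{ an event}\}.$$
The class is *closed* if $M\in\mathfrak C$ whenever mechanisms $M_n\in\mathfrak C$ on the same output space satisfy $\sup_z\|M_n(z,\cdot)-M(z,\cdot)\|_{\mathrm{TV}}\to0$. It is *convex* if it contains $\lambda M+(1-\lambda)M'$ for $0\le\lambda\le1$ and all members $M,M'$ with a common output space.

For a finite mechanism $M$, let $M^\eta$ be the mechanism that replaces the output of $M$ by a uniformly random output with probability $\eta$.

**Theorem 2.** *Let $\mathfrak C$ be an intersection of PP classes. The scores may be arbitrary, and the parameters $\kappa$ and $\delta$ may vary between the classes. If $\mathfrak C$ satisfies post-processing, then its row cone $C$ is convex, and $M^\eta\in\mathfrak C$ for every finite $M$ with likelihoods in $C$ and every $0<\eta\le1$.*

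Such a class therefore cannot allow a likelihood on condition that it is rare, except at the boundary of the row cone.

**Corollary 1.** *Let $\mathfrak C$ be as in Theorem 2, satisfying post-processing.*

1. *If all failure probabilities are at least some $\delta>0$, then $M^\eta\in\mathfrak C$ for every finite $M$ and every $0<\eta\le1$.*
2. *If $\mathfrak C$ is closed and neighbour-based, then it is the $\varepsilon$-DP class for some $\varepsilon\in[0,\infty]$, where $\varepsilon=\infty$ denotes all mechanisms.*

By the first part, a guarantee with $\delta>0$ either fails post-processing or permits any finite-valued statistic to be published correctly with probability arbitrarily close to one. This strengthens Proposition 5 of Bon et al., which exhibits one family of failures.

The second part applies to $f$-DP, including approximate and Gaussian DP, and to Rényi and zero-concentrated DP. These classes are closed, convex and satisfy post-processing. For the last two, this follows from the lower semicontinuity, joint quasi-convexity and data processing inequality of Rényi divergence (van Erven and Harremoës, 2014).

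For non-degenerate parameters, approximate, Gaussian, Rényi and zero-concentrated DP each admit a pair of distinct Gaussians, whose likelihood ratio is unbounded. Each also excludes mutually singular pairs. Hence *none of them is an intersection of PP classes*. The same holds for every $f$-DP class that is not a pure DP class or the class of all mechanisms.

### 4.2 Finite Data Universes

Let $\mathsf X$ be finite. A *support condition* at level $\delta$ has the form
$$\mathbb P_x\big[\{z:m(z,T)>0\}\in\mathcal F\big]\le\delta,$$
where $\mathcal F$ is a family of proper subsets of $\mathsf X$ that is closed under taking subsets. It restricts only outputs that rule out some dataset with certainty.

A class is *linear* if it is defined by a family of conditions
$$\sum_z\beta(z)M(z,E)\le0\quad\text{for all events }E,$$
where each $\beta\in\mathbb R^{\mathsf X}$ has $\sum_z\beta(z)\le0$.

**Theorem 3.** *Let $\mathsf X$ be finite.*

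1. *Let $0<\delta<1$. The PP classes with monotone scores and failure probability $\delta$ that satisfy post-processing are exactly the classes defined by sets of support conditions at level $\delta$.*
2. *The closed intersections of PP classes that satisfy post-processing are exactly the linear classes. Every linear class is a single PP class, with $\delta=0$, the uniform prior, and regular proper scores.*

Pufferfish privacy (Kifer and Machanavajjhala, 2014) is linear. For each admissible prior $Q$ and pair of secrets $(B,B')$, take $\beta=Q(\cdot\mid B)-e^\varepsilon Q(\cdot\mid B')$. On a finite universe it is therefore a PP guarantee. In the game, each $\beta$ is a bet that Receiver declines beforehand, and privacy means that no output makes the bet worth accepting.

## 5. Privacy in Expectation

Bounding an expectation removes the obstruction of Section 4.

**Theorem 4.** *Let $\mathfrak C$ be a non-empty, closed, neighbour-based class that satisfies post-processing. Then $\mathfrak C$ is a PPE class if and only if it is convex. In that case one may take $g=\mathrm{id}$, $\kappa=1$, scores of the form $S^a_{y,y'}$, and priors $\mathcal Q_x\subset\mathcal U_x$.*

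The general construction assigns each neighbouring pair to one of its two members. For the definitions raised by Bon et al., the symmetric classes $\mathcal U_x$ suffice. Given a set $\mathcal A$ of functions, write $\mathcal S(\mathcal A)=\{S^a_{y,y'}:a\in\mathcal A,\ y\sim y'\}$.

We use the following result of Dong et al. (2022, Proposition 2.12). For a symmetric trade-off function $f$ with convex conjugate $f^*$, a mechanism is $f$-DP if and only if it is $(\varepsilon,\delta_f(\varepsilon))$-DP for all $\varepsilon\ge0$, where $\delta_f(\varepsilon)=1+f^*(-e^\varepsilon)$. For $\mu$-Gaussian DP,
$$\delta_f(\varepsilon)=\Phi(\mu/2-\varepsilon/\mu)-e^\varepsilon\Phi(-\mu/2-\varepsilon/\mu).$$

**Proposition 4.** *The class $(\mathcal S(\mathcal A),\mathcal U_x,\mathrm{id},1)$-PPE coincides with:*

1. *$f$-DP, for a symmetric trade-off function $f$, when $\mathcal A$ consists of the functions*
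$$a(u)=\frac{(1-e^\varepsilon/u)_+}{d},\qquad\varepsilon\ge0,\quad d>\delta_f(\varepsilon);$$
2. *$\rho$-zero-concentrated DP, for $\rho>0$, when $\mathcal A$ consists of the functions*
$$a(u)=\frac{\min(u,N)^\lambda}{e^{\lambda(1+\lambda)\rho}-1},\qquad\lambda>0,\quad N\ge\frac{e^{2\rho}}{4\rho}.$$

## 6. Conclusion

Sender's attitude to the randomness of the output largely decides which definitions the game can produce. With a tail bound at a positive failure probability, the only neighbour-based outcome is PDP. Under a tail bound, post-processing restricts closed neighbour-based definitions to pure DP. With an expectation, every closed neighbour-based definition satisfying the two axioms of Kifer and Lin is available.

Theorems 1, 2 and 4 hold on arbitrary data universes. Proposition 2 and Theorem 3 are proved only for finite ones, and their infinite analogues remain open. We have also not classified the non-closed classes at $\delta=0$ beyond Theorems 1 and 2.

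## A. Proofs Deferred from the Main Text

### A.1 Two Reductions

**From mechanisms to pairs.** Let $\mathfrak C$ be neighbour-based and contain the constant mechanisms. Then $(P,P)\in\mathfrak B$ for all $P$. Since $\sim$ is symmetric, we may replace $\mathfrak B$ by the pairs that belong to it in both orders, and we always do so.

Fix a dataset $x_0$ that has a neighbour. Let $M_{P,P'}$ have output distribution $P'$ at $x_0$ and $P$ elsewhere. Then
$$M_{P,P'}\in\mathfrak C\iff(P,P')\in\mathfrak B.$$
Consequently post-processing, convexity and closedness pass from $\mathfrak C$ to $\mathfrak B$.

**Quantisation.** A *quantisation* of $M$ reports which cell of a finite partition contains the output. Suppose $M$ has $n$ distinct output distributions, with sum $\mu$. Choose a finite partition $(E_j)$ on whose cells each density with respect to $\mu$ varies by at most $\eta$. Quantising, and then drawing from $\mu(\cdot\mid E_j)$, reproduces each output distribution to within $n\eta$ in $L^1$. Hence a closed class satisfying post-processing contains such an $M$ if it contains all its quantisations.

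### A.2 Monotone Scores

*Proof of Proposition 1.* Let $P'=(1-s)P+s\delta_x$. The case $s=1$ is propriety at $\delta_x$. For $s<1$, regularity at $P'$ makes $S(P',P)$ and $S(P',x)$ finite. Using propriety twice,
$$(1-s)S(P',P)+sS(P',x)\le(1-s)S(P,P)+sS(P,x)\le(1-s)S(P',P)+sS(P,x).$$
Hence $S(P',x)\le S(P,x)$.

Now let $v\in A$, so that $\int v\,\mathrm dQ>0$. If $Q(\{x\})=0$, changing $v(x)$ leaves $Q^v$ unchanged. Otherwise, increasing $v(x)$ replaces $Q^v$ by a mixture of $Q^v$ and $\delta_x$, and the likelihood $1_{\{x\}}$ gives the posterior $\delta_x$. Monotonicity gives the three claims. ∎

### A.3 The Normal Form

*Proof of Proposition 2.* Write likelihoods as $(t,w)$, where $t$ is the value at $x$. Consider a constraint of a semicontinuous guarantee with $A\neq\emptyset$. The set $A\cap\{t>0\}$ is relatively open, is preserved by increasing $t$, and contains $(1,0)$. Thus
$$h(w)=\inf\{t>0:(t,w)\in A\}$$
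is finite and homogeneous. For $t>0$ we have $(t,w)\in A$ exactly when $t>h(w)$. Openness gives upper semicontinuity, and $(1,\mathbf 1)\notin A$ gives $h(\mathbf 1)\ge1$. Since $m(x,T)>0$ almost surely under $\mathbb P_x$, constraint (1) is (2).

Conversely, let $h$ be given, and let $\Sigma$ be the probability simplex on $\mathsf X\setminus\{x\}$. By upper semicontinuity and the Weierstrass theorem, there are polynomials $h_k$ decreasing pointwise to $h$ on $\Sigma$. Extend them homogeneously.

Fix $k$. For large $c$, both $G_0(\theta)=c\|\theta\|_2^2$ and $G_1=G_0-h_k$ are convex on $\Sigma$. Let $\ell_{i,\theta}$ be the linear functional whose restriction to $\Sigma$ is the tangent to $G_i$ at $\theta$. Give the decision $(i,\theta)\in\{0,1\}\times\Sigma$ the loss $-i$ at $x$, and $-\ell_{i,\theta}(1_{\{z\}})$ at $z\ne x$.

Under a belief $(t,w)$ with $w\neq0$, the choice $\theta=w/\|w\|_1$ is optimal for either $i$. Its expected loss is
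$$-\|w\|_1G_0(\theta)-i\,(t-h_k(w)).$$
So a Bayes decision takes $i=1$ exactly when $t>h_k(w)$, and this remains true when $w=0$. The loss of that decision, multiplied by $\kappa+1$, is a regular proper score $S_k$ with
$$S_k((t,w),x)=-(\kappa+1)\,1\{t>h_k(w)\}.$$

Take $\mathcal S=\{S_k\}_k$, let $\mathcal Q_x$ contain only the uniform prior, and let $\mathcal Q_z=\{\delta_z\}$ for $z\ne x$. This guarantee is semicontinuous. Since $h_k(\mathbf 1)\ge1$, it imposes (2) for every $h_k$ and nothing else. The events for $h_k$ increase to the event for $h$, so the guarantee is (2). ∎

### A.4 Scores for Neighbouring Pairs

*Proof of Proposition 3.* Suppose $P(\{y'\})>0$, so that $o$ is finite. Reporting finite odds $o'$ in place of $o$ increases the expected score by
$$P(\{y'\})\Big[(o'-o)a(o')-\int_o^{o'}a(s)\,\mathrm ds\Big]\ge0,$$
and reporting infinite odds has infinite expected score. If $P(\{y'\})=0<P(\{y\})$, the truthful odds $o=\infty$ maximise $a$. If both masses vanish, all expected scores are zero. In each case $S^a_{y,y'}(P,P)$ is finite, so the score is regular and proper.

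At $x\notin\{y,y'\}$ the score is zero. Let $x\in\{y,y'\}$, and let $Q\in\mathcal U_x$ give no mass to the other member of the pair. Then the odds are $0$ or $\infty$ and almost surely do not change. In the remaining case the odds move from $1$ to $\Lambda$. Finally, $b\ge0$ because $a$ is non-decreasing, and $b(1)=0$ if $a$ vanishes on $[0,1]$. ∎

### A.5 Probabilistic Differential Privacy

*Proof of Theorem 1.* By Proposition 3, the scores $S^a_{y,y'}$ with $a=(\kappa+1)1_J$ and the priors $\mathcal U_x$ give $(J,\delta)$-PDP.

For the converse, suppose $\mathfrak C$ is a PP class. It contains the constant mechanisms, so Appendix A.1 applies. Associate a set $R\subset(0,\infty]$ with each constraint (1):

- if $x\ne x_0$, then $r\in R$ when the function equal to $1/r$ at $x_0$ and $1$ elsewhere is in $A$;
- if $x=x_0$, then $r\in R$ when the function equal to $1$ at $x_0$ and $1/r$ elsewhere is in $A$.

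Let $\mathcal R$ be the family of these sets. None contains $1$. For the mechanism $M_{P,P'}$, a constraint of the first kind reads $P[p/p'\in R]\le\delta$, and one of the second kind reads $P'[p'/p\in R]\le\delta$. By symmetry of $\mathfrak B$,
$$(P,P')\in\mathfrak B\iff P[p/p'\in R]\le\delta\ \text{ and }\ P'[p'/p\in R]\le\delta\quad\text{for all }R\in\mathcal R. \tag{3}$$

**The case $\delta>0$.** Sets of the second kind are tails, by Proposition 1. They are empty if $Q(\{x_0\})=0$.

Consider a constraint of the first kind, at $x\ne x_0$. Suppose $P,P',P''$ are pairwise in $\mathfrak B$. The mechanism with distribution $P'$ at $x_0$, $P''$ at $x$ and $P$ elsewhere then belongs to $\mathfrak C$. Therefore
$$P''[\text{the output is unsafe}]\le\delta. \tag{4}$$
By Proposition 1, an output with $p>0$ and $p/p'\in R$ is unsafe if either $p''\ge p$ or $Q(\{x\})=0$. If $Q(\{x\})>0$ and $R\ne\emptyset$, an output with $p=p'=0<p''$ is also unsafe.

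*Step 1. If $r\in R$ is finite, then $r>1$ and $Q(\{x\})>0$.*

Suppose instead that $r<1$ or $Q(\{x\})=0$. For small $\eta>0$, define three distributions on six outputs.

| | $t_0$ | $t_1$ | $t_2$ | $t_3$ | $t_4$ | $t_5$ |
|---|---|---|---|---|---|---|
| $P''$ | $1-\delta-\eta$ | $\eta$ | $\eta$ | $\delta-\eta$ | $0$ | $0$ |
| $P$ | $1-\delta-\eta$ | $\eta$ | $r\eta$ | $\eta$ | $\eta$ | $\delta-(2+r)\eta$ |
| $P'$ | $1-\delta-\eta$ | $\eta/r$ | $\eta$ | $\eta/r$ | $\eta$ | $\delta-(1+2/r)\eta$ |

The pairs $(P'',P)$, $(P'',P')$ and $(P,P')$ agree on $\{t_0,t_1\}$, $\{t_0,t_2\}$ and $\{t_0,t_4\}$ respectively. Each of these sets has mass $1-\delta$, so all three pairs are in $\mathfrak B$ by (3).

At $t_1,t_2,t_3$ we have $p/p'=r$, and also $p''\ge p$ if $r<1$. These outputs are therefore unsafe. Their $P''$-mass is $\delta+\eta$, contradicting (4).

It follows that every member of $\mathcal R$ lies in $(1,\infty]$. By (3),
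$$P[p>p']\le\delta\ \text{ and }\ P'[p'>p]\le\delta\quad\Longrightarrow\quad(P,P')\in\mathfrak B. \tag{5}$$

*Step 2. If $r\in R\in\mathcal R$, then $P[p/p'\ge r]\le\delta$ for every $(P,P')\in\mathfrak B$.*

This follows from (3) if $r=\infty$ or $R$ is a tail. So let $r$ be finite and $R$ be of the first kind. By Step 1, $Q(\{x\})>0$.

Suppose some pair in $\mathfrak B$ violates the claim. Let $\nu$ be the law of its likelihood ratio under its first member, restricted to $[r,\infty]$. Then $\nu$ has total mass $|\nu|>\delta$, while $\nu(R')\le\delta$ for all $R'\in\mathcal R$. Put
$$\sigma=\frac{\delta}{|\nu|}\,\nu,\qquad c=\delta\Big(1-\frac{\delta}{|\nu|}\Big)>0,\qquad\theta=\int u^{-1}\sigma(\mathrm du).$$
The measure $\sigma$ has mass $\delta$, and $\sigma(R')\le\delta-c$ for all $R'\in\mathcal R$. In particular it is not concentrated at $r$, so $r\theta<\delta$.

We also have $\theta>0$. Otherwise $\nu(\{\infty\})>\delta$, so no member of $\mathcal R$ contains $\infty$. Mutually singular pairs are then in $\mathfrak B$, so the mechanism that reports whether the dataset is $x$ is in $\mathfrak C$. But under $\mathbb P_x$ its likelihood is always $1_{\{x\}}$, which is unsafe.

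Choose $0<\eta<\min\{c,\theta,\delta-r\theta,1-\delta\}$. Define three new distributions on the disjoint union of $\{t_0,t_1,t_2\}$ and $[r,\infty]$.

| | $t_0$ | $t_1$ | $t_2$ | $u\in[r,\infty]$ |
|---|---|---|---|---|
| $P''$ | $1-\delta-\eta$ | $\eta$ | $0$ | $\sigma(\mathrm du)$ |
| $P$ | $1-\delta-\eta$ | $\eta$ | $\delta-r\theta$ | $(r/u)\,\sigma(\mathrm du)$ |
| $P'$ | $1-\delta-\eta$ | $\eta/r$ | $\delta-\theta+\eta(1-1/r)$ | $(1/u)\,\sigma(\mathrm du)$ |

Each gives $t_2$ mass at most $\delta$. We check that they are pairwise in $\mathfrak B$.

- We have $P[p>p']=\eta+r\theta\le\delta$, and $p'>p$ only at $t_2$. So (5) applies to $(P,P')$.
- We have $P''[p''>p]\le\sigma([r,\infty])=\delta$, and $p>p''$ only at $t_2$. So (5) applies to $(P'',P)$.
- For each $R'\in\mathcal R$ we have $P''[p''/p'\in R']\le\sigma(R')+\eta\le\delta$, and $p'>p''$ only at $t_2$. So (3) applies to $(P'',P')$.

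At $t_1$ and at each finite $u$ we have $p/p'=r$ and $p''\ge p$. At $u=\infty$ we have $p=p'=0$. The unsafe outputs thus have $P''$-mass at least $\delta+\eta$, contradicting (4).

*Step 3.* Let $J$ be the union of the intervals $[r,\infty]$ over $r\in R\in\mathcal R$. This is a tail. If non-empty, it is the increasing union of a sequence of those intervals. Step 2 therefore gives $P[p/p'\in J]\le\delta$ for every pair in $\mathfrak B$. Conversely, $J$ contains every $R\in\mathcal R$, so by (3) a pair satisfying this bound in both orders is in $\mathfrak B$. Hence $\mathfrak C$ is the $(J,\delta)$-PDP class.

**The case $\delta=0$.** Now $\mathfrak B$ satisfies post-processing. For $r\in R\in\mathcal R$, put $\bar r=\max(r,1/r)$. We claim that $P[p/p'\ge\bar r]=0$ for all $(P,P')\in\mathfrak B$. For $r=\infty$ this is part of (3).

For finite $r$, suppose $E=\{p/p'\ge\bar r\}$ has $P(E)>0$. Post-process to a binary output that equals $1$ with probability $\lambda1_E+1-\lambda$. The likelihood ratio of this output moves continuously from $1$ to at least $\bar r$ as $\lambda$ goes from $0$ to $1$. For some $\lambda$ it equals $\bar r$, and the output has positive probability under both distributions. This contradicts (3), whether $r=\bar r$ or $r=1/\bar r$.

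Let $J$ be the union of the intervals $[\bar r,\infty]$. As in Step 3, every pair in $\mathfrak B$ has $P[p/p'\in J]=P'[p'/p\in J]=0$.

Conversely, suppose a pair has this property, and let $R\in\mathcal R$. Then $R\cap(1,\infty]\subset J$. The event $\{p/p'\in R\cap(0,1)\}$ lies in $\{p'/p\in J\}$ and has $p<p'$, so it is null under both distributions. Thus $P[p/p'\in R]=0$, and likewise in the other order. By (3) the pair is in $\mathfrak B$. ∎

### A.6 Post-Processing on General Universes

*Proof of Theorem 2.* Index the constraints by $j$, and write them as $(x_j,A_j,\delta_j)$. For a finite mechanism $N$ with likelihoods $n_t$, put
$$F_j(N)=\sum_t n_t(x_j)\,1_{A_j}(n_t)\in[0,1].$$
Then $N\in\mathfrak C$ exactly when $F_j(N)\le\delta_j$ for all $j$. Since $A_j$ is scale invariant, $F_j$ is affine under announced mixtures. So announced mixtures of finite members are members.

By post-processing, every non-zero element of $C$ is a multiple of a likelihood of a binary member. Mixing two such members and merging the two relevant outputs shows that $C$ is convex.

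Let $M$ have $k$ outputs. The likelihoods of $M^\eta$ are $v_i=u_i+\gamma\mathbf 1$, where $u_i\in C$ and $\gamma=\eta/k$. Form an announced mixture $N_0\in\mathfrak C$ of a constant mechanism and binary members, adding null outputs for any $u_i=0$. We can arrange that $N_0$ has distinct outputs with likelihoods $c_0\mathbf 1,c_1u_1,\dots,c_ku_k$, where $c=\min_ic_i>0$. Put
$$N_s=(1-s)N_0\oplus sM^\eta .$$
The set of $s\in[0,1]$ with $N_s\in\mathfrak C$ is a closed interval $[0,s^*]$. Suppose $s^*<1$, and let $\tau=(1-s^*)c$.

Fix $j$, and suppose $v_i\in A_j$ for some $i$. Post-process $N_{s^*}$ by diverting the likelihood $\tau u_i$ from the output with likelihood $(1-s^*)c_iu_i$, and $\tau\gamma\mathbf 1$ from the constant output. Send both to one new output, which has likelihood $\tau v_i$. As $\mathbf 1\notin A_j$, this changes $F_j$ by
$$\tau v_i(x_j)-\tau u_i(x_j)1_{A_j}(u_i)\ \ge\ \tau\gamma .$$
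The result is in $\mathfrak C$, so $F_j(N_{s^*})\le\delta_j-\tau\gamma$. The affine function $s\mapsto F_j(N_s)$ has slope at most one. Hence constraint $j$ continues to hold for $s^*\le s\le\min(1,s^*+\tau\gamma)$.

If instead $A_j$ contains no $v_i$, then $F_j(M^\eta)=0$ and constraint $j$ holds for all $s$.

Since $\tau\gamma$ does not depend on $j$, this contradicts the definition of $s^*$. So $s^*=1$ and $M^\eta\in\mathfrak C$. ∎

*Proof of Corollary 1.* For part 1, let $u:\mathsf X\to[0,1]$ be measurable. The mechanism with likelihoods $\delta u$, $\delta(\mathbf 1-u)$ and $(1-\delta)\mathbf 1$ satisfies every constraint. So $u\in C$, and Theorem 2 applies to every finite mechanism.

For part 2, let $r^*\in[1,\infty]$ be the supremum of $P(E)/P'(E)$ over $(P,P')\in\mathfrak B$ and events with $P(E)>0$. Every member of $\mathfrak C$ is $(\log r^*)$-DP. If $r^*=1$, the reverse inclusion holds because $(P,P)\in\mathfrak B$.

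Otherwise let $1<r<r^*$, and consider the randomised response pair
$$P_r=\frac{(r,1)}{1+r},\qquad P_r'=\frac{(1,r)}{1+r}.$$
Choose a pair in $\mathfrak B$ and an event with $P(E)/P'(E)>r$. The cone $C$ contains $M_{P,P'}(\cdot,E)$, $M_{P',P}(\cdot,E)$ and the non-negative constants. By convexity it contains both likelihoods of $M_{P_r,P_r'}$. Theorem 2 and closedness give $(P_r,P_r')\in\mathfrak B$. By closedness again, this extends to $r=r^*$, where $r^*=\infty$ gives two distinct point masses.

Every $(\log r^*)$-DP pair $(P,P')$ is a post-processing of this last pair, as in Kairouz et al. (2015). Send the two outputs to
$$\frac{r^*P-P'}{r^*-1}\quad\text{and}\quad\frac{r^*P'-P}{r^*-1},$$
or to $P$ and $P'$ if $r^*=\infty$. Hence all such pairs are in $\mathfrak B$. ∎

### A.7 Post-Processing on Finite Universes

*Proof of Theorem 3, part 1.* Let $\mathfrak C$ be such a PP class. Fix a constraint $(x,A)$ with $A\neq\emptyset$. Let $\mathcal F$ consist of all subsets of the sets $\operatorname{supp}(v)\cup\{x\}$ for $v\in A$. We show that every $M\in\mathfrak C$ satisfies
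$$\mathbb P_x[\operatorname{supp}m(\cdot,T)\in\mathcal F]\le\delta. \tag{6}$$
This suffices, since (6) implies the constraint, and applying (6) to a constant mechanism shows that $\mathsf X\notin\mathcal F$.

Suppose (6) fails. Post-process $M$ to report only the support of its likelihood. This gives a finite member $N$ whose likelihoods $u_F$ vanish off $F$ and satisfy $\sum_{F\in\mathcal F}u_F(x)>\delta$. For each $F\in\mathcal F$, choose $v_F\in A$, scaled so that $v_F\ge u_F$ off $x$. For small $\lambda>0$ define
$$e_F(x)=\frac{\delta}{|\mathcal F|},\qquad e_F(z)=\frac{\lambda\,(v_F(z)-u_F(z))}{1-\lambda}\quad(z\ne x).$$
Then $\sum_Fe_F\le\delta\mathbf 1$. Let $N'$ have likelihoods $e_F$ for $F\in\mathcal F$, together with $\delta\mathbf 1-\sum_Fe_F$ and $(1-\delta)\mathbf 1$. Its non-constant likelihoods have total probability at most $\delta$ at every dataset, so $N'\in\mathfrak C$.

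In $\lambda N\oplus(1-\lambda)N'\in\mathfrak C$, merge the two outputs indexed by each $F\in\mathcal F$. The merged likelihood $\lambda u_F+(1-\lambda)e_F$ equals $\lambda v_F$ off $x$. For small $\lambda$ it is at least $\lambda v_F(x)$ at $x$, so it is unsafe by Proposition 1. These outputs have total $\mathbb P_x$-probability
$$\lambda\sum_{F\in\mathcal F}u_F(x)+(1-\lambda)\delta>\delta,$$
contradicting post-processing.

Conversely, consider a support condition $(x,\mathcal F)$. Put $S(P,\cdot)=0$ if $\operatorname{supp}P\notin\mathcal F$. Otherwise put
$$S(P,z)=\begin{cases}-(\kappa+1)1\{z=x\}&z\in\operatorname{supp}P,\\ \infty&z\notin\operatorname{supp}P.\end{cases}$$
A report with support in $\mathcal F$ has finite expected score under $P$ only if its support contains that of $P$. In that case $\operatorname{supp}P\in\mathcal F$, and its expected score equals $S(P,P)$. Since $S(P,P)$ is finite and non-positive, $S$ is regular and proper.

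Under the uniform prior, $S$ imposes the given support condition at $x$ and nothing at other datasets. Using one such score for each condition gives the required guarantee. For the empty set of conditions, use the zero score.

Finally, let $T'$ be a post-processing of $T$, with density $m'$. The event $\{m'(z,T')=0\}$ is $\mathbb P_z$-null. Hence, $\mathbb P_x$-almost surely, $m(z,T)>0$ implies $m'(z,T')>0$. Supports can only grow, so support conditions are preserved by post-processing. ∎

*Proof of Theorem 3, part 2.* Let $\mathfrak C$ be a closed intersection of PP classes that satisfies post-processing. Let $\mathfrak L$ consist of the mechanisms with $M(\cdot,E)\in\overline C$ for all events $E$. The closed convex cone $\overline C$ contains $\mathbf 1$ and is an intersection of half-spaces through the origin, so $\mathfrak L$ is linear. Clearly $\mathfrak C\subset\mathfrak L$.

If $u=cM(\cdot,E)\in C$, the complementary event gives $c\mathbf 1-u\in C$. Hence $\mathbf 1+\lambda(\mathbf 1-u)\in C$ for small $\lambda>0$. Every segment of $C$ ending at $\mathbf 1$ can thus be prolonged, so $\mathbf 1$ lies in the relative interior of $C$ (Rockafellar, 1970, Theorem 6.4). A strict convex combination of a relative interior point and a closure point lies in $C$ (ibid., Theorem 6.1).

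Therefore, if $M\in\mathfrak L$ is finite, the likelihoods of $M^\eta$ lie in $C$. Theorem 2 gives $(M^\eta)^\eta\in\mathfrak C$, and closedness gives $M\in\mathfrak C$. Quantisation extends this to every $M\in\mathfrak L$.

Conversely, a linear class says that each signed measure $\sum_z\beta(z)M(z,\cdot)$ is non-positive. This is preserved by limits and by post-processing. Write $\langle\beta,v\rangle=\sum_z\beta(z)v(z)$. For each defining $\beta$ and each $c>0$, take the score
$$S(P,x)=-c\,\beta(x)\,1\{\langle\beta,P\rangle>0\}.$$
It is regular and proper, since $S(P',P)\ge-c\langle\beta,P\rangle_+=S(P,P)$. At the uniform prior it vanishes, so
$$\Delta_S=c\,\beta(x)\,1\{\langle\beta,m(\cdot,T)\rangle>0\}.$$

As $c$ is arbitrary, the guarantee with $\delta=0$ says that $\{\langle\beta,m(\cdot,T)\rangle>0\}$ is $\mathbb P_x$-null whenever $\beta(x)>0$. At every output in that event, some such $x$ has $m(x,T)>0$. So the guarantee holds exactly when $\langle\beta,m(\cdot,t)\rangle\le0$ almost everywhere, which is the linear condition. ∎

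### A.8 Privacy in Expectation

*Proof of Theorem 4.* Since $\mathfrak C$ is non-empty and satisfies post-processing, it contains the constant mechanisms, and Appendix A.1 applies.

Suppose $\mathfrak C$ is a PPE class. In an announced mixture of two mechanisms of the form $M_{P,P'}$, the posterior is the posterior for the mechanism that was run. Each expectation in Definition 1 is therefore affine in the mixing weight, and announced mixtures of such members are members. Forgetting the announcement shows that $\mathfrak B$ is convex, and hence so is $\mathfrak C$.

Now suppose $\mathfrak C$ is convex, and let $(P_0,P_0')\notin\mathfrak B$. Some quantisation of this pair, to $k$ outputs say, is not in $\mathfrak B$. The pairs in $\mathfrak B$ on $k$ outputs form a non-empty compact convex set. So there are $\alpha,\beta\in\mathbb R^k$ and $c\in\mathbb R$ such that
$$\sum_{i=1}^k\big(\alpha_iP(\{i\})+\beta_iP'(\{i\})\big)$$
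is less than $c$ on that set and greater than $c$ at the quantisation.

For any pair, define
$$V(P,P')=\int\max_i(\alpha_ip+\beta_ip').$$
This is the maximum of the preceding sum over quantisations to $k$ outputs. Hence $V<c$ on $\mathfrak B$, by post-processing, while $V(P_0,P_0')>c$.

Let $\beta^*=\max_i\beta_i$, and put
$$a_0(u)=\max_i\Big\{\alpha_i-\frac{\beta^*-\beta_i}{u}\Big\},\qquad 0<u\le\infty,$$
with $a_0(0)$ defined as the limit. This function is bounded and non-decreasing, and
$$V(P,P')=\beta^*+\mathbb E_P[a_0(p/p')].$$
Since $(P,P)\in\mathfrak B$, we have $\beta^*+a_0(1)<c$. The function
$$a=\frac{a_0-a_0(1)}{c-\beta^*-a_0(1)}$$
therefore has $a(1)=0$. Moreover, $\mathbb E_P[a(p/p')]$ is at most $1$ on $\mathfrak B$ and exceeds $1$ at $(P_0,P_0')$.

Let $\mathcal A$ be the set of all bounded non-decreasing $a$ with $a(1)=0$ and $\mathbb E_P[a(p/p')]\le1$ on $\mathfrak B$. We have shown that these inequalities characterise $\mathfrak B$.

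Choose an orientation $y\to y'$ for each neighbouring pair, and set
$$\mathcal S=\{S^a_{y,y'}:a\in\mathcal A,\ y\to y'\},\qquad \mathcal Q_y=\{\delta_y\}\cup\{\tfrac12(\delta_y+\delta_{y'}):y\to y'\}.$$
When $y\to y'$, the uniform prior on the pair is not in $\mathcal Q_{y'}$. By Proposition 3, the only non-trivial conditions of $(\mathcal S,\mathcal Q_x,\mathrm{id},1)$-PPE are $\mathbb E_y[a(\Lambda)]\le1$ for $a\in\mathcal A$ and $y\to y'$. As $\mathfrak B$ is symmetric, these define $\mathfrak C$. ∎

*Proof of Proposition 4.* Fix $y\sim y'$, with output distributions $P$ and $P'$, and let $\Lambda=p/p'$.

For part 1, each $a$ vanishes on $[0,1]$, so by Proposition 3 only the conditions at $y$ matter. They read
$$\sup_E\{P(E)-e^\varepsilon P'(E)\}=\mathbb E_P[(1-e^\varepsilon/\Lambda)_+]\le d\qquad\text{for all }\varepsilon\ge0,\ d>\delta_f(\varepsilon).$$
Taken over all ordered neighbouring pairs, this is $f$-DP.

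For part 2, put $c_\lambda=e^{\lambda(1+\lambda)\rho}-1$, and note that $N>1$. The conditions at $y$ read
$$\mathbb E_P[\min(\Lambda,N)^\lambda]\le e^{\lambda(1+\lambda)\rho}.$$
By monotone convergence in $N$, they say that the Rényi divergence of order $1+\lambda$ is at most $(1+\lambda)\rho$ for all $\lambda>0$. This is $\rho$-zero-concentrated DP.

It remains to show that they imply the conditions at $y'$. They give $P\ll P'$, so $\mathbb E_{P'}[\Lambda]=1$ and $\mathbb E_{P'}[\Lambda^2]=\mathbb E_P[\Lambda]\le e^{2\rho}$. Direct integration gives
$$c_\lambda b(u)=\frac{\lambda}{1+\lambda}\min(u,N)^{1+\lambda}\qquad(u<\infty).$$
Using $s^{1+\lambda}\ge1+(1+\lambda)(s-1)$ and $(u-N)_+\le u^2/(4N)$, we obtain
$$c_\lambda\,\mathbb E_{P'}[b(1)-b(\Lambda)]\le\lambda\,\mathbb E_{P'}[1-\min(\Lambda,N)]=\lambda\,\mathbb E_{P'}[(\Lambda-N)_+]\le\frac{\lambda e^{2\rho}}{4N}\le\lambda\rho\le c_\lambda .$$
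Hence the conditions at $y'$ hold. ∎
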